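\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\vol}{\operatorname{vol}}
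\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[The order type of the set of local volumes]{Accumulation points and the order type of the set of local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local volumes of $n$-dimensional klt singularities with coefficients in a DCC set $I$ are known to satisfy the ACC. For every $n\ge2$ and every such $I$, we compute the order type of this set, describe its accumulation points of every transfinite order, and find the largest accumulation point of each order. We also extend the ACC theorem, with these refinements, to klt pairs on arbitrary excellent local rings containing $\bQ$, in particular to complex analytic germs. For these pairs we show that the local volume is computed by a valuation whose graded ring defines a K-semistable log Fano cone.
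\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local volume, introduced by C. Li \cite{Li18}, is the basic numerical invariant in the stability theory of Kawamata log terminal (klt) singularities. For an $n$-dimensional klt singularity $x\in(X,\Delta)$ it is
\[
\nvol(x,X,\Delta):=\min_v A_{(X,\Delta)}(v)^n\cdot\vol(v),
\]
where $v$ runs over the real valuations centered at $x$. Given $I\subset[0,1]$, let $\Vol_{n,I}$ be the set of these numbers when $\Delta=\sum_j a_j\Delta_j$, with $a_j\in I$ and $\Delta_j\ge0$ Weil divisors.

The ACC conjecture for local volumes \cite[Conjecture 1.1]{HLQ23} states that $\Vol_{n,I}$ is discrete away from $0$ if $I$ is finite, and satisfies the ACC if $I$ satisfies the DCC. Han, Y. Liu and Qi proved it when the germ $x\in X$ is analytically bounded and the $\Delta_j$ are $\bQ$-Cartier \cite[Theorem 1.2]{HLQ23}. The conjecture is now a theorem. The first half is due to Xu and Zhuang \cite[Theorem 1.2]{XZ24}, and the second to Han, J. Liu and Qi \cite{HLQ24}. More recently, Han \cite{Han26} has studied ratios of local volumes and minimal log discrepancies.

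The ACC says that $\Vol_{n,I}$ is well ordered by $>$. It does not identify the resulting ordinal, nor does it locate the accumulation points, as \cite[Theorem 1.11]{HMX14} does for log canonical thresholds. Moreover, the results above concern algebraic germs. We address these two matters in turn. Throughout, $n\ge2$.

\subsection{Accumulation points and order types}

For $S\subset\bR^m$, let $S^{(0)}$ be the closure $\overline S$, let $S^{(\rho+1)}$ be the set of accumulation points of $S^{(\rho)}$, and take intersections at limit ordinals. If $I$ satisfies the DCC and $a\in\overline I$, let $\rk(a)$ be the largest ordinal $\rho$ with $a\in I^{(\rho)}$. For a tuple $a=(a_1,\dots,a_m)$ in $\overline I$, put
\[
\rk(a):=\rk(a_1)\oplus\cdots\oplus\rk(a_m),
\]
where $\oplus$ is the natural (Hessenberg) sum of ordinals. We call a tuple \emph{$n$-admissible} if $0<a_j<1$ for all $j$ and $\sum_j a_j<n$. The empty tuple is allowed and has rank $0$.

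\begin{theorem}\label{thm:order}
Let $I\subset[0,1]$ be a DCC set. Then $(\Vol_{n,I},>)$ has order type exactly $\omega^{\sigma}$, where
\[
\sigma=\sup\{\rk(a)+1\mid a\text{ is an $n$-admissible tuple in }\overline I\}.
\]
\end{theorem}

The inequality $\sum_ja_j<n$ is forced by the klt condition on a smooth germ, but not on a general germ, where $\sum_j a_j$ is unbounded; see Example \ref{ex:many}. Thus the theorem says that the additional boundary components permitted by singular germs never produce deeper accumulation.

To describe the accumulation points we need two definitions. A \emph{couple} $\sX=(x\in X;\Delta_1,\dots,\Delta_m)$ consists of a closed point on an $n$-dimensional normal variety and $m\geq0$ effective Weil divisors passing through it. Write $\Delta(a)=\sum_ja_j\Delta_j$, and set
\[
L_\sX:=\{a\in\bR^m\mid K_X+\Delta(a)\text{ is $\bR$-Cartier at }x\},\qquad F_\sX(a):=\nvol(x,X,\Delta(a)).
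\]
The \emph{volume function} $F_\sX$ is defined on $L_\sX\cap\bR^m_{>0}$, with value $0$ where the pair is not klt.

Next, let $a$ be $n$-admissible. Arrange its entries so that $a_1\ge a_2\ge\cdots$, and put $a_j=0$ for $j>m$. Let $b_k=\frac1{n-k}\sum_{j>k}a_j$, and take the least $k\in\{0,\dots,n-1\}$ with $a_{k+1}\le b_k$. Define
\begin{equation}\label{eq:h}
h_n(a):=n^n(1-a_1)\cdots(1-a_k)(1-b_k)^{n-k}.
\end{equation}

\begin{theorem}\label{thm:acc}
Let $I\subset[0,1]$ be a DCC set and $\rho$ an ordinal.
\begin{enumerate}
\item A positive number lies in $\Vol_{n,I}^{(\rho)}$ if and only if it equals $F_\sX(a)$ for some couple $\sX$ and some $a\in\big((I\setminus\{0\})^m\cap L_\sX\big)^{(\rho)}$.
\item The set $\Vol_{n,I}^{(\rho)}$ contains a positive number if and only if there is an $n$-admissible tuple $a$ in $\overline I$ with $\rk(a)\ge\rho$. In that case it is infinite, and its largest element is the maximum of $h_n(a)$ over all such tuples.
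\end{enumerate}
\end{theorem}

Taking $\rho=0$ and $\rho=1$ gives the following.

\begin{corollary}
Let $I\subset[0,1]$ be a DCC set. If $I$ is closed, then $\Vol_{n,I}\cup\{0\}$ is closed. In general, $\Vol_{n,I}$ has no positive accumulation point if and only if $I$ has no accumulation point in $(0,1)$.
\end{corollary}

For example, let $0<a<1$ and $I=\{a(1-\frac1l)\mid l\ge1\}$. Then $\Vol_{n,I}$ has order type $\omega^{\lceil n/a\rceil}$. It has a positive $k$-fold accumulation point exactly when $ka<n$. The largest one is $n^n(1-a)^k$ if $k\le n$, and $(n-ka)^n$ if $k\ge n$.

These results rest on a finiteness statement in which the coefficients vary freely.

\begin{theorem}\label{thm:models}
Let $\epsilon,\eta>0$. There are finitely many couples $\sX_1,\dots,\sX_s$ with the following property. If $\sX$ is any couple, $a\in L_\sX\cap[\eta,1]^m$ and $F_\sX(a)\ge\epsilon$, then some $\sX_\tau$ has $m$ divisors and satisfies
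\[
a\in L_{\sX_\tau},\qquad F_{\sX_\tau}(a)=F_\sX(a).
\]
Moreover, $\max\{F_\sX,\epsilon\}$ is semialgebraic on $L_\sX\cap[\eta,1]^m$ for every couple $\sX$.
\end{theorem}

For a single coefficient vector, this is the discreteness theorem of \cite{XZ24}. Semialgebraic chamber decompositions also appear in the wall-crossing theory of log Fano pairs \cite{LZ24}.

\subsection{Local volumes of excellent singularities}

Let $(R,\fm,\kappa)$ be an $n$-dimensional excellent normal local ring containing $\bQ$. Let $\Delta=\sum_ja_j\Delta_j$, with $a_j>0$ and $\Delta_j\geq0$ Weil divisors on $\Spec R$. We call $(R,\Delta)$ klt if its completion is klt in the sense of \cite{dFEM11}, and we compute log canonical thresholds on the completion. Following Y. Liu's formula in the algebraic case \cite[Theorem 27]{Liu18}, we define
\[
\nvol(R,\Delta):=\inf_{\fa\ \fm\text{-primary}}\lct(R,\Delta;\fa)^n\cdot\e(\fa).
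\]

\begin{theorem}\label{thm:excellent}
Let $(R,\Delta=\sum_ja_j\Delta_j)$ be klt. There are a valuation $v$ centered at $\fm$ and a K-semistable log Fano cone $x_0\in(X_0,\Delta_0=\sum_ja_j\Delta_{0,j};\xi)$ over $\overline\kappa$, with $\Delta_{0,j}\ge0$ Weil divisors, such that $X_0=\Spec(\gr_vR\otimes_\kappa\overline\kappa)$ and
\[
\nvol(R,\Delta)=\lim_{t\to\infty}\lct(R,\Delta;\fa_t(v))^n\cdot\e(\fa_t(v))=\nvol(x_0,X_0,\Delta_0).
\]
\end{theorem}

Hence $\Vol_{n,I}$ does not grow when all excellent klt pairs containing $\bQ$ are admitted. Both halves of the ACC conjecture, as well as Theorems \ref{thm:order} and \ref{thm:acc}, therefore hold for formal and complex analytic germs. The closest earlier result we know is the truncation theorem of \cite[Section 6]{HLQ23}, which treats formal boundaries with Cartier components on an algebraic germ. Here the ambient germ need not be algebraizable either.

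\medskip
\noindent\textbf{Sketch of proofs.}
By stable degeneration, every local volume is attained on a K-semistable cone. If the volume is at least $\epsilon$, we map the cone injectively to an affine space by functions of bounded degree. This expresses the volume as one of finitely many semialgebraic functions of the coefficients. Such a finite list admits only finitely many continuous selections, which gives Theorem \ref{thm:models}.

For Theorems \ref{thm:order} and \ref{thm:acc}, we choose a point $y$ over $x$ on a small $\bQ$-factorialization. Any $\bR$-Cartier decrease of the boundary changes a component through $y$. So the order of accumulation is controlled by these components alone, and we compare them with a general hyperplane arrangement.

For Theorem \ref{thm:excellent}, we follow the truncation strategy of \cite{HLQ23}, but we approximate an entire log resolution, using Popescu's theorem.

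\section{Preliminaries}

We use the terminology of \cite{KM98}. Varieties are over $\bC$ unless another field is specified. Local volumes are unchanged by extensions of algebraically closed fields \cite[Proposition 14]{BL21}, so $\Vol_{n,I}$ is the same over every such field of characteristic $0$. We write $\fa_t(v)=\{f\mid v(f)\ge t\}$.

\subsection{Local volumes}

\begin{theorem}\label{thm:known}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity.
\begin{enumerate}
\item We have $0<\nvol(x,X,\Delta)\le n^n$. A minimizing valuation exists and is unique up to scaling \cite{Li18,LX19,Blu18,XZ21}.
\item A finite crepant Galois morphism of germs multiplies the local volume by its degree \cite[Theorem 1.3]{XZ21}.
\item If $(Y,\Delta_Y)\to(X,\Delta)$ is a small $\bQ$-factorialization and $y$ is a closed point over $x$, then $\nvol(y,Y,\Delta_Y)\ge\nvol(x,X,\Delta)$ \cite[Lemma 2.10]{Zhu24}.
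\item Local volumes are lower semicontinuous in $\bQ$-Gorenstein families of klt singularities over a normal base \cite[Theorem 1]{BL21}.
\end{enumerate}
\end{theorem}

For real coefficients in (1)--(3), see \cite[Sections 2 and 3]{HLQ23} and \cite[Section 2]{HLQ24}.

\subsection{Log Fano cones}

A log Fano cone $x\in(X=\Spec G,\Delta;\xi)$ is a klt singularity with a good torus action and a Reeb vector $\xi$. The vector $\xi$ defines a grading $\deg$ of $G$ by nonnegative real numbers, and a valuation $\wt_\xi$. The cone is K-semistable if $\wt_\xi$ is a minimizer. We always scale the Reeb vector of a K-semistable cone so that $A_{(X,\Delta)}(\wt_\xi)=n$.

\begin{theorem}[Stable degeneration, {\cite{XZ25}, see \cite[Theorem 2.6]{XZ24}}]\label{thm:sdc}
Let $v$ be the minimizer of a klt singularity $x\in(X,\sum_ja_j\Delta_j)$. Then $\gr_v\cO_{X,x}$ is finitely generated. Its spectrum, with the boundary $\sum_ja_j\Delta_{0,j}$ formed by the degenerations of the $\Delta_j$, is a K-semistable log Fano cone with the same local volume.
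\end{theorem}

We recall some facts from \cite[Section 2.3]{XZ24}. Suppose that $\xi$ generates a $\mathbb G_m$-action. Then $G=\bigoplus_{k\ge0}G_k$, where $G_k=H^0(Y,\lfloor kH\rfloor)$ for an ample $\bQ$-divisor $H$ on a log Fano pair $(Y,\Delta_Y)$. The cone has a compactification $\overline X=X\cup Y_\infty$, with $Y_\infty\cong Y$ ample and $H^0(\overline X,kY_\infty)=G_{\le k}$. The pair $(\overline X,\overline\Delta+Y_\infty)$ is plt with different $\Delta_Y$. If $r$ is the log discrepancy of the valuation given by this integral grading, then
\begin{equation}\label{eq:cone}
-(K_{\overline X}+\overline\Delta+Y_\infty)\sim_\bR rY_\infty,\qquad r^nH^{n-1}=\nvol(\wt_\xi).
\end{equation}
By \cite[Lemmas 2.11 and 2.12]{XZ24}, there is $\alpha=\alpha(n)\in(0,1]$ such that, if $\nvol(\wt_\xi)\le2\,\nvol(x,X,\Delta)$, then
\begin{equation}\label{eq:alpha}
\Big(X,\Delta+\frac{\alpha r}{k}\Div f\Big)\text{ is lc for all $k>0$ and all }0\ne f\in G_{\le k}.
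\end{equation}
No condition on the coefficients of $\Delta$ is needed for this.

\subsection{Volume functions}

\begin{lemma}\label{lem:F}
Let $\sX$ be a couple. Then $F_\sX$ is continuous, and $F_\sX^{1/n}$ is concave on the convex set $P=\{F_\sX>0\}$. If $a\in P$ and $a'\in L_\sX\cap\bR^m_{>0}$ satisfy $a'\le a$ coordinatewise and $a'\ne a$, then $F_\sX(a')>F_\sX(a)$.
\end{lemma}

\begin{proof}
Write $A_a=A_{(X,\Delta(a))}$. A log resolution shows that $P$ is convex and open in $L_\sX$. On $P$, the function $F_\sX^{1/n}$ is the infimum of the affine functions $a\mapsto A_a(v)\vol(v)^{1/n}$. So it is concave and continuous there.

Let $a\notin P$, and choose a divisor $E$ over $X$ with $A_a(E)\le0$ whose center contains $x$. If the center is $x$, then testing with $\ord_E$ shows that $F_\sX(a')\to0$ as $a'\to a$. Otherwise, on a suitable log resolution, $E$ meets a divisor $E'$ with center $x$. Let $v_k$ be a monomial valuation with weights $(k,1)$ along $(E,E')$, and choose $f\ne0$ vanishing on the center of $E$. Then $\fa_k(v_k)\supset(f)+\fm_x^k$, so $\vol(v_k)=O(1/k)$, while $A_a(v_k)\le A_a(E')$. Testing with $v_k$ and letting $k\to\infty$ again gives $F_\sX(a')\to0$.

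For the last statement, note that $a'\in P$ and that its minimizer $v$ satisfies $A_a(v)<A_{a'}(v)$.
\end{proof}

\subsection{Derived sets}

\begin{lemma}\label{lem:derived}
Let $K\subset\bR^m$ be compact and $f\colon K\to\bR$ continuous.
\begin{enumerate}
\item $f(K)^{(\rho)}\subset f(K^{(\rho)})$.
\item If every point of an open subset $U\subset K$ is isolated in its fiber, then $f(U\cap K^{(\rho)})\subset f(K)^{(\rho)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use induction on $\rho$. For (1), a convergent sequence of distinct points of $f(K^{(\rho)})$ lifts to a sequence of distinct points of $K^{(\rho)}$, which accumulates in $K^{(\rho+1)}$. At limit ordinals, use the compactness of the fibers. For (2), if $a_i\to a\in U$ and $a_i\ne a$, then $f(a_i)\to f(a)$ and $f(a_i)\ne f(a)$ for $i\gg0$. Limit ordinals are immediate.
\end{proof}

Let $I$ be a DCC set. Then so is $\overline I$. If $a\in\overline I$, every other point $a'\in\overline I$ close enough to $a$ satisfies
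\begin{equation}\label{eq:near}
a'<a\qquad\text{and}\qquad\rk(a')<\rk(a).
\end{equation}
We use two standard properties of the natural sum. It is strictly increasing in each argument, and it computes ranks in products, so that $a\in(I^m)^{(\rk(a))}$ for all $a\in\overline I^{\,m}$.

\section{K-semistable cones with varying coefficients}

The boundedness theorem \cite[Theorem 1.1]{XZ24} fixes a finite set of coefficients. We need a version that is uniform in the coefficients and keeps track of degrees. We obtain it from \eqref{eq:alpha} by the usual method of creating isolated non-klt points. The next proposition holds over any algebraically closed field of characteristic $0$.

\begin{proposition}\label{prop:degree}
Let $\epsilon>0$. There are positive constants $\gamma,D,N_0,K$, depending only on $n$ and $\epsilon$, such that every K-semistable cone $x\in(X=\Spec G,\Delta;\xi)$ of local volume at least $\epsilon$ has the following properties.
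\begin{enumerate}
\item Every nonconstant homogeneous element of $G$ has degree at least $\gamma$.
\item There are homogeneous $x_1,\dots,x_N\in G$, with $N\le N_0$ and degrees $d_i\in[\gamma,D]$, which define a finite injective morphism $X\to\bA^N$.
\item The algebra $G$ has a presentation whose generators and relations have degree at most $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a Reeb vector $\xi'$ near $\xi$ which generates a $\mathbb G_m$-action, has log discrepancy $n$, and satisfies $\nvol(\wt_{\xi'})\le2\,\nvol(\wt_\xi)$. We may assume that the two degrees of any weight vector differ by a factor of at most $2$. We use the notation of \eqref{eq:cone} for $\xi'$, so that $G_k$ has $\xi'$-degree $nk/r$.

By \eqref{eq:alpha}, $G_k=0$ for $0<k<\alpha r$, which gives (1). Also by \eqref{eq:alpha}, a nonzero element of $G_{\le k}$ vanishes to order at most $nk/(\alpha r)$ at a smooth point. Hence $\dim G_{\le k}$ is bounded in terms of $n$ and $k/r$.

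Put $C=3(2n/\alpha)^{n-1}/\epsilon$. For (2) it suffices to show that $G_{\le2Cr}$ separates any two points $p_1\ne p_2$ of $X$. Indeed, a basis of weight vectors of its positive part then gives an injective morphism. This morphism is finite because it is graded and its fiber over $0$ is $\{x\}$.

Let $w_i$ be the minimizer at $p_i$, scaled to have log discrepancy $1$. Let $\fb_j=\fa_j(w_1)\cap\fa_j(w_2)\subset G$, and let $\fc_j$ be the ideal spanned by the top degree forms of its elements. By Theorem \ref{thm:known}(1),
\begin{equation}\label{eq:colength}
\dim G/\fc_j=\dim G/\fb_j\le(2+o(1))\,n^nj^n/n!.
\end{equation}
Choose $M\in\bQ$ with $Cr\le M-r\le2Cr$. For sufficiently divisible $j$, the spaces $W_j=\fc_j\cap G_{jM}$ form a graded linear series on $Y$.

We claim that for every divisor $E$ over $Y$, there are $j$ and $0\ne f\in W_j$ with
\[
\ord_Ef<\tfrac12jA_{(Y,\Delta_Y)}(E).
\]
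Suppose not. Let $u$ be the invariant valuation on $X$ given by $u(f)=\ord_E(\Div f+kH)$ for $f\in G_k$. Its log discrepancy is $A:=A_{(Y,\Delta_Y)}(E)$. Choose $l>0$ and $g\in G_l$ with $u(g)=0$. If $0\ne f\in\fc_j\cap G_k$ and $k\le jM$, then $f^lg^{jM-k}\in W_{jl}$, so $u(f)\ge jA/2$.

On the other hand, let $k_0$ be the largest integer less than $j\alpha r/2$. By \eqref{eq:alpha}, $u(f)<jA/2$ for every nonzero $f\in G_{\le k_0}$. Therefore $\fc_j$ has zero intersection with the graded subspace
\[
\bigoplus_{k_0-l<k\le k_0}\ \bigoplus_{0\le i\le(jM-k)/l}g^iG_k.
\]
The dimension of this subspace is asymptotic to $(jM-k_0)k_0^{n-1}H^{n-1}/(n-1)!$. Since $r^nH^{n-1}\ge\epsilon$, this is at least $(3-o(1))n^nj^n/n!$. This contradicts \eqref{eq:colength} and proves the claim.

By the valuative formula for log canonical thresholds of graded sequences \cite{JM12,BJ20}, the base ideals of $W_\bullet$ have threshold at least $2$. Hence for some $j$ and a general $f_0\in W_j$, the pair $(Y,\Delta_Y+\frac1j\{f_0=0\})$ is klt. Choose $f\in\fb_j$ with top form $f_0$, and let $\Gamma\sim_\bQ MY_\infty$ be the closure of $\frac1j\Div f$. By inversion of adjunction, $(\overline X,\overline\Delta+Y_\infty+\Gamma)$ is plt near $Y_\infty$. So the non-klt locus of $(\overline X,\overline\Delta+\Gamma)$ is a complete subset of the affine variety $X$, and is therefore finite. It contains $p_1$ and $p_2$, as $w_i(\Gamma)\ge1$.

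For $k=\lfloor M-r\rfloor$, the divisor
\[
kY_\infty-(K_{\overline X}+\overline\Delta+\Gamma)\sim_\bR(k+r+1-M)Y_\infty
\]
is ample. By Nadel vanishing for Weil divisors \cite[Theorem 2.16]{Kol97}, $G_{\le k}$ surjects onto the functions on the non-klt locus. This proves (2).

For (3), let $P$ be the polynomial ring on $x_1,\dots,x_N$, and put $d=\sum_id_i$. As $G$ is Cohen--Macaulay, applying $\operatorname{Hom}_P(-,P(-d))$ to its minimal graded free resolution gives the minimal resolution of $\omega_G$. Since $X$ has rational singularities, $\omega_G$ has no elements of negative degree. So the last term of the resolution of $G$ is generated in degrees at most $d$. The same holds for all earlier terms, by minimality of the dual resolution. Now $G$ is presented by the $x_i$, the module generators, the module relations, and the multiplication table of the module generators. We may thus take $K=2N_0D$.
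\end{proof}

\begin{proposition}\label{prop:formulas}
Let $\epsilon,\eta>0$. Consider all K-semistable cones $x\in(X,\Delta(a);\xi)$ of local volume at least $\epsilon$, with underlying couple $\sX$ and $a\in[\eta,1]^m$.
\begin{enumerate}
\item The number $m$ is bounded. For each $m$, there are finitely many semialgebraic functions $f_\tau\colon\bR^m\to\bR$ such that every such cone satisfies $F_\sX(a)=f_\tau(a)$ for some $\tau$.
\item Only finitely many affine spaces $L_\sX$ occur.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the morphism of Proposition \ref{prop:degree}(2). It maps every subvariety of $X$ birationally onto its image, and $X$ is the normalization of its own image.

Let $Z\subset\bA^N$ be a $k$-dimensional subvariety whose ideal is homogeneous for a weight vector $t\in\bR^N_{>0}$. Put $\vol_t(Z)=\lim_{l\to\infty}k!\,l^{-k}\dim\cO(Z)_{\le l}$. Fix a monomial order refining total degree. Counting standard monomials gives
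\begin{equation}\label{eq:volZ}
\vol_t(Z)=\sum_{|B|=k}\frac{m_B}{\prod_{i\in B}t_i},\qquad\sum_Bm_B=\deg Z.
\end{equation}
Here $m_B$ is the multiplicity of the coordinate subspace indexed by $B$ in the initial degeneration of $Z$, and $\deg Z$ is the degree of the closure of $Z$ in $\bP^N$. The integers $m_B\ge0$ do not depend on $t$. We extend $\vol_t$ linearly to cycles, and apply it to cycles on $X$ through their images.

We may assume that $x_1,\dots,x_n$ are algebraically independent. Put
\[
J=\Div(dx_1\wedge\cdots\wedge dx_n)+\Delta(a).
\]
This divisor is effective, invariant and $\bR$-Cartier. Let $\ft\subset\bR^N$ be the space of weight vectors for which the images of $X$ and of all components of $J$ have homogeneous ideals. It contains $(d_1,\dots,d_N)$. The corresponding torus acts on $X$ by normalization and preserves $J$. Thus $J=\sum_lr_l\Div g_l$ for some weight vectors $g_l\in G$ and $r_l\in\bR$.

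Let $t\in\ft_+:=\ft\cap\bR^N_{>0}$. The valuation $\wt_t$ restricts to a monomial valuation on $\bC[x_1,\dots,x_n]$. Moreover, $\vol_t(\Div g_l)=\wt_t(g_l)\vol_t(X)$. The Hurwitz formula therefore gives
\begin{equation}\label{eq:A}
A_{(X,\Delta(a))}(\wt_t)=\sum_{i=1}^nt_i-\wt_t(J)=\sum_{i=1}^nt_i-\frac{\vol_t(J)}{\vol_t(X)},
\end{equation}
first for rational $t$, and then for all $t\in\ft_+$ by continuity.

At $t=(d_i)$ we have $\vol_t(X)\le1$, so $\vol_t(J)\le nD$ by \eqref{eq:A}. Since $a_j\ge\eta$, formula \eqref{eq:volZ} bounds $m$ and the degrees of the images of $X$, of $\Div(dx_1\wedge\cdots\wedge dx_n)$, and of the $\Delta_j$. The reduced Gr\"obner bases of their irreducible components then have bounded degree. So $\ft$ is defined by integral equations with bounded coefficients. Hence there are finitely many possibilities for $\ft$ and for the formulas \eqref{eq:volZ}.

By K-semistability,
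\[
F_\sX(a)=\inf_{t\in\ft_+}\Big|\sum_{i=1}^nt_i-\frac{\vol_t(J)}{\vol_t(X)}\Big|^n\vol_t(X).
\]
The right-hand side defines a semialgebraic function of $a\in\bR^m$ by the Tarski--Seidenberg theorem. This proves (1).

For (2), the projective closures of the above images form a bounded family. After stratifying its base and taking finite \'etale covers, we obtain simultaneous log resolutions. On a fiber $W$, we may assume that the snc divisor contains the strict transform of $J$, and all prime divisors $E_i$ which do not come from divisors on $X$. Then
\[
\operatorname{Cl}(\cO_{X,x})_\bR=\operatorname{Cl}(X)_\bR=\operatorname{Pic}(W)_\bR/\langle E_i\rangle,
\]
where the first equality holds because $G$ is positively graded.

The variety $W$ is birational to the product of a log Fano variety with a line, so $H^1(W,\cO_W)=0$. Hence $\operatorname{Pic}(W)_\bR$ injects into $H^2(W,\bR)$. The linear relations among the components of the snc divisor are therefore constant on each stratum. These relations and the bounded integral multiplicities determine the set of $a'$ for which $K_X+\Delta(a')$ has zero class, and this set is $L_\sX$.
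\end{proof}

\section{Comparison with hyperplane arrangements}

The computation in the next proposition is a local counterpart of Fujita's work on the K-stability of hyperplane arrangements \cite{Fuj21}.

\begin{proposition}\label{prop:hyper}
\leavevmode
\begin{enumerate}
\item Let $y\in(Y,\sum_ja_jD_j)$ be an $n$-dimensional $\bQ$-factorial klt singularity, where $a_j>0$ and the $D_j$ are effective Weil divisors through $y$. Then $a$ is $n$-admissible and $\nvol(y,Y,\sum_ja_jD_j)\le h_n(a)$.
\item If $a$ is $n$-admissible and the $H_j$ are general hyperplanes through $0\in\bA^n$, then $\nvol(0,\bA^n,\sum_ja_jH_j)=h_n(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $a$ be $n$-admissible, ordered as in \eqref{eq:h}, and write $b=b_k$. If $k=0$, then $b<1$ by admissibility. If $k>0$, then $a_k>b_{k-1}$, which gives $b<a_k<1$.

(1) By Lemma \ref{lem:F}, we may increase $a$ slightly and assume that it is rational. Taking index one covers and using Theorem \ref{thm:known}(2), we may assume that $D_j=\Div f_j$, with $Y$ now only $\bQ$-Gorenstein.

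Embed $Y$ in an affine space with coordinates $z_l$. Move the marked point to $y'\in Y$, and replace $f_j$ by
\[
f_j-f_j(y')+\sum_lc_{jl}\,(z_l-z_l(y')).
\]
Near $(y',c)=(y,0)$, this is a $\bQ$-Gorenstein family of klt singularities. By Theorem \ref{thm:known}(4), it suffices to treat a general member. So we may assume that $y$ is smooth and that the $f_j$ have general linear parts. The klt condition now shows that $a$ is $n$-admissible.

Complete $f_1,\dots,f_k$ to a system of coordinates. Let $v$ be the monomial valuation with weight $(1-a_j)^{-1}$ on $f_j$ for $j\le k$, and weight $(1-b)^{-1}$ on the remaining coordinates. Then $v(f_j)\ge(1-b)^{-1}$ for $j>k$, so
\[
A_{(Y,\sum a_jD_j)}(v)\le k+\frac{n-k}{1-b}-\frac{(n-k)b}{1-b}=n.
\]
Since $n^n\vol(v)=h_n(a)$, this proves (1).

(2) The pair $(\bA^n,\sum_ic_i\{z_i=0\})$, with $0\le c_i<1$, has local volume $n^n\prod_i(1-c_i)$. Indeed, its minimizer is monomial by uniqueness, and the AM--GM inequality applies.

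We have $0\le a_j\le b$ for $j>k$, and $\sum_{j>k}a_j=(n-k)b$. So $(a_j)_{j>k}$ is a convex combination of vectors with $n-k$ entries equal to $b$ and the others zero. Thus $\sum_ja_jH_j$ is a convex combination of snc boundaries, each of local volume $h_n(a)$. Log discrepancies are affine in the boundary, so its local volume is at least $h_n(a)$. The opposite inequality is (1).
\end{proof}

\begin{proposition}\label{prop:rank}
Let $I\subset(0,1]$ be a DCC set and $\sX$ a couple. Suppose that $a\in(I^m\cap L_\sX)^{(\rho)}$ and $F_\sX(a)>0$. Then $a$ has an $n$-admissible subtuple $a_T=(a_j)_{j\in T}$ with
\[
\rk(a_T)\ge\rho\qquad\text{and}\qquad F_\sX(a)\le h_n(a_T).
\]
\end{proposition}

\begin{proof}
Let $\mu\colon Y\to X$ be a small $\bQ$-factorialization near $x$ \cite{BCHM10}, and fix a closed point $y\in\mu^{-1}(x)$. Let $T$ be the set of $j$ such that $\mu^{-1}_*\Delta_j$ contains $y$. By Theorem \ref{thm:known}(3) and Proposition \ref{prop:hyper}(1), $a_T$ is $n$-admissible and $F_\sX(a)\le h_n(a_T)$.

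Put $\Sigma=\overline{I^m\cap L_\sX}$. We show by induction on $\rho$ that $\rk(c_T)\ge\rho$ for every $c\in\Sigma^{(\rho)}$. Only the successor step needs an argument.

Let $c\in\Sigma^{(\rho+1)}$, and choose $c'\in\Sigma^{(\rho)}\setminus\{c\}$ sufficiently close to $c$. By \eqref{eq:near}, $c'\le c$. So $\Delta(c-c')$ is an effective $\bR$-Cartier divisor through $x$. It is a positive combination of effective Cartier divisors, at least one of which contains $x$. Its pullback therefore contains $y$. Since $\mu$ is small, the pullback is the strict transform. Hence $c'_j\ne c_j$ for some $j\in T$. By \eqref{eq:near} again, $\rk(c_T)>\rk(c'_T)\ge\rho$.
\end{proof}

\section{Algebraic approximation of complete klt pairs}

In this section, $(R,\Delta=\sum_ja_j\Delta_j)$ is a complete klt pair as in Theorem \ref{thm:excellent}. The vanishing theorems of \cite{Mur} allow the proof of \cite[Theorem 5.22]{KM98} to be applied to it. So $R$ has rational singularities and is Cohen--Macaulay. Choose a Noether normalization $A=\kappa[[z_1,\dots,z_n]]\subset R$. Then $R$ is a free $A$-module. Put $\fn=(z_1,\dots,z_n)$.

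\begin{proposition}\label{prop:approx}
For $k\gg0$, there are a klt pair $(X_k,\Delta_k=\sum_ja_j\Delta_{k,j})$ of finite type over $\kappa$, with $\Delta_{k,j}\ge0$ Weil divisors, and a $\kappa$-point $x_k$ such that the following hold.
\begin{enumerate}
\item The ring $R_k=\widehat\cO_{X_k,x_k}$ is a finite free $A$-algebra, and $R/\fn^kR\cong R_k/\fn^kR_k$. This matches the ideals of $R$ and $R_k$ which contain $\fn^k$.
\item Matching ideals have the same log canonical threshold. So do any two ideals formed from matching ideals by the same sums and products.
\item The local volumes $V_k$ of $x_k\in(X_k,\Delta_k)$ over $\overline\kappa$ have a positive lower bound.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: descending a resolution.}
Let $X=\Spec R$, and take for $K_X$ the ramification divisor over $A$. Write $K_X+\Delta=\sum_lr_l\Div g_l$ with $g_l\in R$ and $r_l\in\bR$. By \cite{Tem08}, there is a projective resolution $Y\to X$ with an snc divisor $\sum_iE_i$ containing the exceptional locus and the preimages of $K_X$, $\Delta$ and all $\Div g_l$. Write
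\begin{equation}\label{eq:data}
g_l\cO_Y=\prod_i\mathcal I_{E_i}^{\,c_{li}},\qquad\operatorname{Fitt}_0\Omega_{Y/A}=\prod_i\mathcal I_{E_i}^{\,e_i}.
\end{equation}
The crepant pullback of $\Delta$ is $\sum_i\beta_iE_i$, where $\beta_i=\sum_lr_lc_{li}-e_i<1$. Choose part of a system of parameters $h_1,h_2\in A$ vanishing on all exceptional $E_i$. Embed $Y$ in some $\bP^p_A$. As $Y$ is regular, it is locally defined by $p$ equations.

By Popescu's theorem \cite{Pop86}, $A$ is a filtered colimit of smooth $\kappa[z]$-algebras. All the above data are finitely presented, so they descend along a $\kappa[z]$-morphism $\Spec A\to S$, with $S$ smooth over $\kappa[z]$. We obtain a subscheme $\cY\subset\bP^p_S$ locally defined by $p$ equations, locally principal subschemes $\cE_i\subset\cY$, and functions $g_l$ on $\cY$ and $h_1,h_2$ on $S$. They satisfy \eqref{eq:data} and the vanishing conditions on $h_1,h_2$.

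Let $s\in S$ be the image of the closed point. Choose \'etale coordinates $(z,w_1,\dots,w_q)$ at $s$, and let $B=\kappa[[z,w]]$. The map $B\to A$ is given by $w=\varphi(z)$ for a tuple of power series $\varphi$. For $k\ge2$, let $\varphi_k$ be its polynomial truncation modulo $\fn^k$. Put
\[
S_k=\{w=\varphi_k(z)\}\subset S,\qquad Y_k=\cY\times_SS_k,\qquad E_{k,i}=\cE_i\times_SS_k.
\]
The completion of $S_k$ at $s$ is $A$. We shrink $S_k$ around $s$ whenever needed.

\emph{Step 2: the approximating pairs.}
Let $y\in\cY$ be a closed point over $s$. The ring $\widehat\cO_{\cY,y}$ has dimension at least $n+q$, and its quotient by the $q$ elements $w-\varphi$ is regular of dimension $n$. So it is regular, with parameters $(t_1,\dots,t_n,w-\varphi)$, where the $t_i$ include equations of the $\cE_i$ through $y$. Since $\varphi-\varphi_k\in\fn^2$, the elements $(t,w-\varphi_k)$ are also regular parameters. This gives isomorphisms
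\begin{equation}\label{eq:local}
\widehat\cO_{Y,y}\cong\kappa(y)[[t]]\cong\widehat\cO_{Y_k,y},
\end{equation}
which identify $E_i$ with $E_{k,i}$. Thus $(Y_k,\sum_iE_{k,i})$ is log smooth. By \eqref{eq:data}, $Y_k\to S_k$ is generically finite on each component.

Both $w-\varphi$ and $w-\varphi_k$ are regular sequences on $\cY_B$. Hence
\[
R\Gamma(\cY_B,\cO)\otimes^L_BB/(w-\varphi)=R\Gamma(Y,\cO_Y)=R,
\]
which is free over $A$. By Nakayama's lemma, $R\Gamma(\cY_B,\cO)$ is a finite free $B$-algebra $C$ in degree $0$.

Let $Y_k\to X_k\to S_k$ be the Stein factorization. The completion of $X_k$ over $s$ is $R_k=C/(w-\varphi_k)$, while $R=C/(w-\varphi)$. This proves (1). In particular, $X_k$ has a single point $x_k$ over $s$, and it is $\kappa$-rational. The variety $X_k$ is normal, and $Y_k\to X_k$ is birational.

For $k\gg0$, the restrictions of $h_1,h_2$ to $S_k$ are still part of a system of parameters. So $E_{k,i}$ is exceptional whenever $E_i$ is. Express the strict transform of $\Delta_j$ in terms of the $E_i$, and let $\Delta_{k,j}$ be the pushforward of the same combination of the $E_{k,i}$. Pushing forward \eqref{eq:data} gives
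\[
J_k:=K_{X_k/S_k}+\Delta_k=\sum_lr_l\Div(g_l|_{X_k}).
\]
Thus $K_{X_k}+\Delta_k$ is $\bR$-Cartier, and the crepant pullback of $\Delta_k$ is $\sum_i\beta_iE_{k,i}$. So the pair is klt.

\emph{Step 3: thresholds and volumes.}
Two matching ideals are images of a single ideal $\mathfrak A\subset C$ containing both $w-\varphi$ and $w-\varphi_k$. Under \eqref{eq:local}, each of them extends to the kernel of $\kappa(y)[[t]]\to\widehat\cO_{\cY,y}/\mathfrak A\widehat\cO_{\cY,y}$. Extension commutes with sums and products. On either side, the log canonical threshold is the minimum over $y$ of the thresholds of the extended ideal, taken with respect to the same snc divisor with coefficients $\beta_i$. This proves (2).

Finally, choose $c>0$ with $\beta_i+c\sum_lr_lc_{li}\le1$ for all $i$. Then $(X_k,\Delta_k+cJ_k)$ is lc for every $k$. Over $\overline\kappa$, let $u$ be a divisorial valuation centered at $x_k$, and let $u'$ be its restriction to $S_k$. We have
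\[
A_{S_k}(u')=A_{(X_k,\Delta_k)}(u)+u(J_k)\le(1+c^{-1})A_{(X_k,\Delta_k)}(u),\qquad\vol(u')\le\vol(u).
\]
Local volumes are infima over divisorial valuations, and a smooth point has local volume $n^n$. Hence $V_k\ge n^n(1+c^{-1})^{-n}$.
\end{proof}

\section{Proofs of main results}

\subsection{Finiteness of volume functions}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Apply Proposition \ref{prop:formulas}(1) with $\epsilon/2$, and add the constant $\epsilon/2$ to the resulting list of functions $f_\tau$. Fix an affine space $L\subset\bR^m$. Partition $L\cap[\eta,1]^m$ into finitely many connected semialgebraic cells, on each of which every $f_\tau$ is continuous and every $f_\tau-f_{\tau'}$ has constant sign.

Let $\sX$ be any couple with $L_\sX=L$, and put $g_\sX=\max\{F_\sX,\epsilon/2\}$. By Theorem \ref{thm:sdc}, at each point $g_\sX$ agrees with some $f_\tau$. It is continuous by Lemma \ref{lem:F}, so it agrees with a single $f_\tau$ on each cell. Hence $g_\sX$ is semialgebraic, and for a given $L$ only finitely many functions $g_\sX$ occur.

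Now consider the couples underlying the cones in Proposition \ref{prop:formulas}. By part (2) of that proposition, they give finitely many triples $(m,L_\sX,g_\sX)$. Choose one couple for each triple. By Theorem \ref{thm:sdc}, these couples have the required property.
\end{proof}

\subsection{Accumulation points and order types}

We may discard $0$ from $I$, and so assume that $I\subset[\eta,1]$ for some $\eta>0$. For a couple $\sX$, put $\Sigma_\sX=\overline{I^m\cap L_\sX}$. By Theorem \ref{thm:models} and Lemma \ref{lem:F}, for each $\epsilon>0$ there are finitely many couples with
\begin{equation}\label{eq:closure}
\overline{\Vol_{n,I}}\cap(\epsilon,\infty)=\bigcup_\tau F_{\sX_\tau}(\Sigma_{\sX_\tau})\cap(\epsilon,\infty).
\end{equation}
Every sequence in $\overline I^{\,m}$ has a coordinatewise nondecreasing subsequence. So \eqref{eq:closure} and Lemma \ref{lem:F} show that $\overline{\Vol_{n,I}}$ satisfies the ACC, which recovers the theorem of \cite{HLQ24}.

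\begin{proof}[Proof of Theorem \ref{thm:acc}]
(1) The ``only if'' part follows from \eqref{eq:closure} and Lemma \ref{lem:derived}(1). By \eqref{eq:near} and Lemma \ref{lem:F}, every point of $\Sigma_\sX\cap\{F_\sX>0\}$ is isolated in its fiber under $F_\sX|_{\Sigma_\sX}$. So the ``if'' part follows from Lemma \ref{lem:derived}(2).

(2) Let $a$ be an $n$-admissible tuple in $\overline I$ with $\rk(a)\ge\rho$. Let $\mu_r$ act on $\bA^n$ by scalars. Let $\sX$ consist of $0\in\bA^n/\mu_r$ and the images of $m$ general hyperplanes. Then $L_\sX=\bR^m$. Since $n\ge2$, the quotient map is \'etale in codimension one. Proposition \ref{prop:hyper}(2) and Theorem \ref{thm:known}(2) give $F_\sX(a)=h_n(a)/r$. As $a\in(I^m)^{(\rho)}$, part (1) shows that
\[
h_n(a)/r\in\Vol_{n,I}^{(\rho)}\qquad\text{for all }r\ge1.
\]
Conversely, by (1) and Proposition \ref{prop:rank}, every positive element of $\Vol_{n,I}^{(\rho)}$ is at most $h_n(a)$ for some such tuple $a$. The maximum exists by the ACC.
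\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $Z=\overline{\Vol_{n,I}}\setminus\{0\}$, and let $\lambda$ be the order type of $(Z,>)$. As $Z$ is closed in $(0,\infty)$, its decreasing enumeration is a homeomorphism from $\lambda$ with the order topology. For $\rho\ge1$, it identifies $Z\cap\Vol_{n,I}^{(\rho)}$ with the set of ordinals $\omega^\rho\cdot\beta<\lambda$, where $\beta\ge1$.

By Theorem \ref{thm:acc}(2), $Z\cap\Vol_{n,I}^{(\rho)}$ is empty for $\rho=\sigma$ and infinite for each $\rho<\sigma$. The first fact gives $\lambda\le\omega^\sigma$. The second gives $\lambda\ge\omega^{\rho+1}$ for all $\rho<\sigma$. Hence $\lambda=\omega^\sigma$.

The subset $\Vol_{n,I}\subset Z$ contains all isolated points of $Z$. These correspond to the non-limit ordinals below $\omega^\sigma$, which again have order type $\omega^\sigma$.
\end{proof}

\subsection{Excellent singularities}

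\begin{proof}[Proof of Theorem \ref{thm:excellent}]
We may assume that $R$ is complete. We use the notation of Proposition \ref{prop:approx}, and omit boundaries when writing log canonical thresholds.

Fix an $\fm$-primary ideal $\fa$, and a minimal reduction $Q\subset\fa$ generated by $n$ elements. For $k\gg0$ we have $\fn^{k-1}R\subset Q$. Transfer the generators of $Q$ modulo $\fn^k$ to obtain an ideal $Q_k\subset R_k$. By Nakayama's lemma, $\fn^{k-1}R_k\subset Q_k$. So the ideal $\fa'$ matching $\fa$ satisfies
\[
\e(\fa')\le\ell(R_k/Q_k)=\ell(R/Q)=\e(\fa),\qquad\lct(\fa')=\lct(\fa).
\]
It follows that
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}V_k\le\nvol(R,\Delta).
\end{equation}

The minimizer of $x_k\in(X_k,\Delta_k)$ over $\overline\kappa$ with log discrepancy $n$ is unique, hence Galois invariant. So its valuation ideals descend to $\kappa$ and define a valuation $v_k$ on $R_k$. The ring $\gr_{v_k}R_k\otimes_\kappa\overline\kappa$ is that of the K-semistable degeneration. By Propositions \ref{prop:approx}(3) and \ref{prop:degree}, the ring $\gr_{v_k}R_k$ has generators of degrees $d_i\in[\gamma,K]$ and relations of degree at most $K$, with $\gamma$ and $K$ independent of $k$.

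Take $k$ with $\gamma(k-1)>K$. Lift these generators to $y_i\in R_k$. By completeness, $\fa_t(v_k)$ is generated by the monomials in the $y_i$ of weight at least $t$. Choose $y_i'\in R$ corresponding to $y_i$ modulo $\fn^k$, and let $\fb_t\subset R$ be generated by the same monomials in the $y'_i$.

For $t\le\gamma(k-1)$ we have $\fn^{k-1}R_k\subset\fa_t(v_k)$, and so $\fn^{k-1}R\subset\fb_t+\fn^kR$. By Nakayama's lemma, $\fn^{k-1}R\subset\fb_t$. Thus $\fb_t$ matches $\fa_t(v_k)$ in this range. In particular, the $y'_i$ generate $\fm$, and their initial forms satisfy all the defining relations of $\gr_{v_k}R_k$. We get a surjection
\[
\gr_{v_k}R_k\longrightarrow\gr_{\fb_\bullet}R.
\]
The target has dimension $n$, because $\fm^{\lceil t/\gamma\rceil}\subset\fb_t\subset\fm^{\lceil t/K\rceil}$. The source is a domain of dimension $n$, so the map is an isomorphism. Therefore $\fb_t=\fa_t(v)$ for a valuation $v$ with $\gr_vR\cong\gr_{v_k}R_k$.

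Each $\fb_t$ is the sum of the products $\prod_i\fb_{d_i}^{p_i}$ with $\sum_ip_id_i\ge t$, and likewise for $\fa_t(v_k)$. Proposition \ref{prop:approx}(2) then gives
\[
\lct(\fb_t)=\lct(\fa_t(v_k))\le n/t\qquad\text{for all }t>0.
\]
By the formula equating volume and asymptotic multiplicity \cite{Cut14}, we have $\e(\fb_t)/t^n\to\vol(v)=V_k/n^n$. Hence, for all $k\gg0$,
\begin{equation}\label{eq:lower}
\nvol(R,\Delta)\le\liminf_{t\to\infty}\lct(\fb_t)^n\e(\fb_t)\le\limsup_{t\to\infty}\lct(\fb_t)^n\e(\fb_t)\le V_k.
\end{equation}

The coefficients $a_j$ are fixed and the $V_k$ have a positive lower bound. So the $V_k$ take finitely many values, by \cite[Theorem 1.2]{XZ24} or Theorem \ref{thm:models}. By \eqref{eq:limsup} and \eqref{eq:lower}, $V_k=\nvol(R,\Delta)$ for $k\gg0$. For such $k$, the valuation $v$ and the K-semistable degeneration of $x_k\in(X_k,\Delta_k)$ have the required properties.
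\end{proof}

\section{Discussions}

The following example shows that Theorem \ref{thm:order} cannot be obtained by counting boundary components, or by counting free parameters.

\begin{example}\label{ex:many}
Fix $0<a<1$. A Gorenstein toric threefold germ can have any number of invariant prime divisors $D_j$, and $(X,a\sum_jD_j)$ is klt. So the sum of the coefficients is unbounded in dimension $3$.

Next, let $X=\{xy=zw\}$, and take the cones over seven lines from each ruling of the quadric surface. The pair with all fourteen coefficients equal to $\frac14$ is klt. The space $L_\sX$ is cut out by one equation, so it has dimension $13$. Nevertheless, if $\frac14$ is the only accumulation point of a DCC set $I$, then Theorem \ref{thm:acc} shows that $\Vol_{3,I}$ has no positive accumulation point of order $12$.
\end{example}

The lower bound $\epsilon$ is necessary for the finiteness in Theorem \ref{thm:models}, as the germs $\bA^n/\mu_r$ show. We have not been able to decide whether it is needed for semialgebraicity.

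\begin{question}
Is the volume function $F_\sX$ of a fixed couple semialgebraic on all of $L_\sX\cap\bR^m_{>0}$?
\end{question}

Theorem \ref{thm:excellent} constructs a valuation that computes the local volume, but we do not prove that it is unique. Our arguments also use resolution, vanishing and stable degeneration, so they say nothing about positive or mixed characteristic.

\end{document}
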